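\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{hypo}[theo]{Assumption}
\theoremstyle{remark}
\newtheorem{Rq}[theo]{Remark}

\newcommand{\1}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}

\title[Interacting measure-valued processes issued from one ancestor]{Limit theorems for interacting measure-valued processes issued from one ancestor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider individuals that move in a general trait space, branch nonlocally and interact through their empirical measure, with a large carrying capacity $K$. We describe the whole growth of the population, from a single ancestor up to sizes of order $K$. If the branching process without interaction obeys a law of large numbers, then the rescaled population follows one eternal solution of the nonlinear macroscopic equation, shifted by a random time. No spectral gap, eigenfunction or $L\log L$ condition is added to that law. More generally, the interacting population has a macroscopic limit if and only if the branching process has one. The two limits are related by a bijection between the eternal solutions of the linear and nonlinear equations. We apply these results to cell division, to absorbed branching Brownian motion and to the invasion of a resident population.
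\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

This paper concerns a population of cells or particles. Each individual carries a trait which moves in a Markovian way, and it is eventually replaced by children whose traits depend on its own. For independent individuals, Cloez \cite{C} proved two limit theorems. In long time, the population grows exponentially and its composition stabilises. In large population, it follows a linear growth-fragmentation equation.

Independence is only an approximation, valid while the population is far below a carrying capacity $K$. The large population limit extends to interacting individuals and gives a nonlinear equation \cite{FM}, but it requires of order $K$ individuals at the start and a bounded time interval. A colony grown from one cell, or the progeny of one mutant, needs a time of order $\log K$ to become visible. Neither theorem says which solution of the nonlinear equation it then follows. We answer this question, and thereby join the two regimes. We use the following notation.
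\begin{itemize}
\item The trait space $E$ is a locally compact separable metric space. For a finite signed measure $\mu$ on $E$, $\|\mu\|$ is its total variation and
$$|\mu|_*=\sup\{\mu(f):\ \|f\|_\infty\le1,\ \mathrm{Lip}(f)\le1\}.$$
The second norm metrises weak convergence of finite positive measures.
\item A \emph{litter} $\zeta$ is a non-zero finite sum of Dirac masses.
\item A \emph{history} is a measurable family $h=(h_r)_{r\le0}$ of finite positive measures such that $\int_{-\infty}^0\|h_r\|dr<\infty$. We set
$$d(h,h')=|h_0-h'_0|_*+\int_{-\infty}^0|h_r-h'_r|_*\,dr .$$
\item The history of a path $g$ at time $t$ is $g^t=(g_{t+r})_{r\le0}$. A path defined from some time on is extended by $0$ before that time.
\end{itemize}
The population starts from one individual. Its state $X^K_t$ is $1/K$ times the sum of the Dirac masses at the traits of the living individuals. Writing $h$ for the history of $X^K$ just before the current time, the dynamics is as follows.
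\begin{itemize}
\item Between events, traits move independently as a c\`adl\`ag Markov process $\xi$, possibly killed, with semigroup $(S_t)_{t\ge0}$.
\item An individual with trait $x$ is replaced by the litter $\zeta$ at rate $\rho(x,\zeta,h)R(x,d\zeta)$, where $R$ is a kernel and $\rho(x,\zeta,0)=1$.
\item An individual with trait $x$ dies at rate $\kappa(x,h)$.
\end{itemize}
Thus the density may speed up or slow down the births that occur at low density, but it does not create new kinds of births. Section \ref{s:counter} shows that this restriction cannot simply be dropped. The dependence on the past allows feedback through a resource or another population. We put
$$B_hf(x)=\int\rho(x,\zeta,h)\big(\zeta(f)-f(x)\big)R(x,d\zeta)-\kappa(x,h)f(x),$$
and $\omega_t(x)=\E_x[\sup_{r\le t}\mathrm{dist}(x,\xi_r)\wedge2]$, where the distance is $2$ after killing. The next assumption is in force throughout.

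\begin{hypo}[Rates and motion]\label{hyp}\
\begin{enumerate}
\item[(a)] The functions $\rho$ and $\kappa$ are measurable, take values in $[0,\bar\rho]$ for some $\bar\rho\ge1$, and are $L$-Lipschitz in $h$ for $d$, uniformly in the other variables.
\item[(b)] $\sum_{k\ge1}\sup_xR(x,\{\|\zeta\|\ge k\})<\infty$.
\item[(c)] For bounded continuous $f$ and every $h$, the map $(t,x)\mapsto S_tf(x)$ and both terms of $B_hf$ are continuous. Moreover, $\omega_t\to0$ uniformly on compact sets as $t\to0$.
\end{enumerate}
\end{hypo}

Unbounded logistic death rates are treated in Remark \ref{rq:logistic}. The macroscopic equation is, for bounded measurable $f$ and $s\le t$,
\begin{equation}\label{eq:macro}
n_t(f)=n_s(S_{t-s}f)+\int_s^tn_r\big(B_{n^r}S_{t-r}f\big)\,dr .
\end{equation}
We denote by $\Phi_t(\mu)$ its solution started from $\mu$ at time $0$ with an empty past. Freezing $h$ at $0$ gives the \emph{free process} $Z$. This is a branching process, which we do not rescale. Its mean semigroup $(M_t)_{t\ge0}$ solves the linear equation obtained from \eqref{eq:macro} by replacing $B_{n^r}$ with $B_0$. An \emph{eternal solution} of either equation is a locally bounded path of finite positive measures which solves it on the whole of $\R$, and whose mass is $O(e^{ct})$ as $t\to-\infty$ for some $c>0$. In Section \ref{s:prelim} we build $Z$ and all the $X^K$ on one probability space.

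\begin{theo}[Population issued from one ancestor]\label{th:main}
Suppose that there are a continuous function $a:\R_+\to(0,\infty)$, a number $\lambda>0$, a probability measure $\nu$ and a finite random variable $W\ge0$ such that
\begin{itemize}
\item $a_{t+s}/a_t\to e^{\lambda s}$ as $t\to\infty$, for every $s$;
\item $Z_t/a_t\to W\nu$ weakly in probability, and $\p(W>0)>0$;
\item either this convergence is almost sure, or $\sup_t\E\|Z_t\|/a_t<\infty$.
\end{itemize}
Then the limit
$$n_t=\lim_{\varepsilon\to0}\Phi_{t+\lambda^{-1}\log(1/\varepsilon)}(\varepsilon\nu)$$
exists in total variation and is an eternal solution of \eqref{eq:macro}. If $a_{t_K}/K\to1$, then for every $T$,
$$\sup_{t\le T}\big|X^K_{t_K+t}-n_{t+\lambda^{-1}\log W}\big|_*\xrightarrow[K\to\infty]{}0\quad\text{in probability},$$
with the convention $n_{-\infty}=0$.
\end{theo}

The hypotheses involve only the free process. With $a_t=e^{\lambda t}$, such laws of large numbers are proved in \cite{BDMT,C,BBC}. The function $a$ may also contain a polynomial factor \cite{LS} or a Seneta--Heyde correction \cite{He}.

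The nonlinear equation alone does not single out $n$. It may have a continuum of eternal solutions, all equivalent to $e^{\lambda t}\nu$ as $t\to-\infty$ (Section \ref{s:bbm}). Our second result classifies the eternal solutions.

\begin{theo}[Eternal solutions]\label{th:eternal}
For every eternal solution $u$ of the linear equation, there is a unique eternal solution $n=\Omega(u)$ of \eqref{eq:macro} such that
\begin{equation}\label{eq:scatter}
\lim_{s\to-\infty}\|n_sM_{t-s}-u_t\|=0\quad\text{for all }t\in\R .
\end{equation}
Moreover,
\begin{itemize}
\item $\Omega$ is a bijection between the two sets of eternal solutions, and it commutes with time shifts;
\item $\|\Phi_{t-s}(u_s)-n_t\|\to0$ as $s\to-\infty$, locally uniformly in $t$;
\item if $\|u_t\|=O(e^{c_0t})$ as $t\to-\infty$, then $\|n_t-u_t\|=O(e^{2ct})$ for every $c\in(0,c_0)$.
\end{itemize}
\end{theo}

Theorem \ref{th:main} is a special case of an equivalence in which no ergodicity appears. Let $t_K\to\infty$ be deterministic times, where $K$ may run along a subsequence. We say that a sequence of processes $Y^K$ \emph{emerges} if
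\begin{itemize}
\item $Y^K_{t_K+t}$ converges weakly in probability for every $t\in\R$;
\item for some $c>0$, the variables $\sup_{t\le0}e^{-ct}\|Y^K_{t_K+t}\|$ form a tight sequence.
\end{itemize}

\begin{theo}[Equivalence of the macroscopic limits]\label{th:equiv}
The sequence $X^K$ emerges if and only if $Z/K$ does. In this case, the limit of $Z_{t_K+\cdot}/K$ has a version $u$ which is almost surely an eternal solution of the linear equation, and for every $T$,
$$\sup_{t\le T}\big|X^K_{t_K+t}-\Omega(u)_t\big|_*\xrightarrow[K\to\infty]{}0\quad\text{in probability}.$$
\end{theo}

The idea of a branching phase followed by a deterministic phase goes back to Kendall \cite{Ke}. The random time shift was established for finitely many types by Barbour, Hamza, Kaspi and Klebaner \cite{BHKK}; see also \cite{BCK,BEM}. For epidemics structured by the age of infection it is due to Barbour and Reinert \cite{BR}, and the corresponding eternal solution was studied by Diekmann \cite{D}. In adaptive dynamics, comparisons with branching processes give invasion probabilities, including for structured mutants \cite{Ch,MT}, but they do not identify the trajectory. We know of no earlier version of Theorems \ref{th:main}--\ref{th:equiv} on a general trait space. On the other hand, \cite{BHKK} gives error bounds and does not need our restriction on births. We give no rate of convergence, and our motion $\xi$ does not depend on the density.

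The difficulty in infinite dimension is the following. At density $\varepsilon$, the interaction affects a mass of order $\varepsilon^2$ per unit time. With finitely many communicating types, this error then grows at the rate $\lambda$ of the population and remains negligible. In general it may grow like $\sup_xM_t\1(x)$, which can be far larger than $e^{2\lambda t}$. We therefore do not propagate errors forwards. We condition on one of the two populations under comparison, and follow the ancestral lines of its living individuals backwards. Few of these lines contain a decision that the other population could have taken differently. The argument uses no information on the spectrum of $M$.

Our construction by thinning is in the spirit of \cite{FM}. The definition \eqref{eq:scatter} and the chain rule of Lemma \ref{lem:wave} imitate the wave operators of scattering theory \cite{RS}. A parametrisation of entire solutions by linear data was obtained for the Fisher--KPP equation in \cite{HN}.

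\medskip
\textbf{Outline.} Section \ref{s:prelim} contains the construction and the estimate on ancestral lines. Theorem \ref{th:eternal} is proved in Section \ref{s:eternal}, and Theorems \ref{th:equiv} and \ref{th:main} in Section \ref{s:macro}. Section \ref{s:mitosis} treats cell division with competition. Section \ref{s:other} gives two further applications and a counterexample.

\section{Preliminaries}\label{s:prelim}

\subsection{A common tree}
Let $\bar r=\sup_xR(x,\{\|\zeta\|\ge1\})$ and $\Lambda=2\bar\rho(\bar r+1)$. Let $Q(x,\cdot)$ be the probability measure which equals $R(x,\cdot)/(\bar r+1)$ on litters and puts its remaining mass on $\zeta=0$. By Assumption \ref{hyp}(b), the laws of $\|\zeta\|$ under $Q(x,\cdot)$ are stochastically dominated by a single law with finite mean $\bar m$. Set
$$b=e\Lambda(1+\bar m),\qquad p_0=\frac1{2\bar\rho},\qquad
p(x,\zeta,h)=\begin{cases}p_0\,\rho(x,\zeta,h)&\text{if }\zeta\ne0,\\ \kappa(x,h)/(\Lambda Q(x,\{0\}))&\text{if }\zeta=0.\end{cases}$$
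Then $0\le p\le1/2$, the function $p$ is $L$-Lipschitz in $h$, and $p(x,\zeta,0)=p_0$ for $\zeta\ne0$.

We grow a tree from finitely many individuals. Each individual moves as $\xi$ until it is killed, and carries a Poisson clock of rate $\Lambda$. At a ring $i$, occurring at time $t_i$ and trait $x_i$, it draws $\zeta_i$ from $Q(x_i,\cdot)$ and gives birth to children with these traits, \emph{without dying}. Each ring also receives an independent mark $z_i$, uniform on $[0,1]$. The marks have no effect on the tree. The progeny of one individual during a time $t$, itself included, is stochastically dominated by a variable with mean at most $e^{bt}$, whose law does not depend on the trait.

A \emph{selection} is a subpopulation defined as follows.
\begin{itemize}
\item The initial individuals are selected.
\item At a ring $i$ of a selected individual, a threshold $p_i\in[0,1/2]$ is computed. It may depend on the unmarked tree up to time $t_i$, including $\zeta_i$, on the earlier decisions of this selection, and on an auxiliary noise independent of the marked tree.
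\item If $z_i\le p_i$, the ring is accepted and the individual is replaced in the selection by the children born at this ring. Otherwise it stays, and these children are not selected.
\end{itemize}
We identify a selection with its empirical measure divided by $K$. The thresholds $p(x_i,\zeta_i,0)$ give $Z/K$. The thresholds $p(x_i,\zeta_i,h)$, where $h$ is the history of the selection just before the decision, give $X^K$. We denote by $(\mathcal F_t)$ the usual filtration generated by the marked tree, with the auxiliary noise known from the start.

For two selections $Y,Y'$, let $KD_t$ be the number of living individuals that belong to exactly one of them. Clearly $\|Y_t-Y'_t\|\le D_t$.

\begin{lem}[Comparison over a bounded time]\label{lem:short}
Fix $s$, a stopping time $\sigma\ge s$ and constants $\alpha,\beta,\gamma\ge0$. Put $D^*_t=\sup_{s\le r\le t}D_r$. Suppose that $\|Y_t\|\le\alpha$ on $[s,\sigma)$, and that at each ring $i$ of a common individual with $s<t_i\le\sigma$, the two thresholds differ by at most $\beta D^*_{t_i-}+\gamma$. Then
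$$\E[D^*_{t\wedge\sigma}\mid\mathcal F_s]\le\big(D_s+b\alpha\gamma(t-s)\big)e^{b(1+\alpha\beta)(t-s)} .$$
\end{lem}

\begin{proof}
Let $K\widehat D_t$ count the individuals that have belonged to exactly one selection at some time in $[s,t]$, so that $\widehat D\ge D^*$. A ring of such an individual adds at most $\|\zeta_i\|$ to the count. A ring of a common individual adds $1+\|\zeta_i\|$ if its mark lies between the two thresholds, and nothing otherwise. Up to time $\sigma$, the compensator of $\widehat D$ therefore grows at rate at most $b\widehat D+b\alpha(\beta\widehat D+\gamma)$. Gronwall's lemma concludes the proof.
\end{proof}

\subsection{Ancestral lines}
Let $\mathcal V_t$ be the set of individuals of the tree alive at time $t$, and $\xi^v_t$ the trait of $v\in\mathcal V_t$. We write $i\prec(v,t)$ if the ring $i$ lies on the ancestral line of $v$ up to time $t$. At such a ring, the line either stays with the same individual or passes to one of the children.

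A \emph{control} is a deterministic measurable field of thresholds $\pi_t(x,\zeta)\in[0,1/2]$. Averaging over the marks, the mean propagator of the corresponding branching process is
\begin{equation}\label{eq:mto}
U^\pi_{s,t}f(x)=\E_{s,x}\sum_{v\in\mathcal V_t}w^\pi_v(t)f(\xi^v_t),\qquad w^\pi_v(t)=\prod_{i\prec(v,t)}q_i^\pi .
\end{equation}
Here the tree starts from trait $x$ at time $s$. The factor $q^\pi_i$ is $\pi_{t_i}(x_i,\zeta_i)$ if the line passes to a child at $i$, and $1-\pi_{t_i}(x_i,\zeta_i)$ otherwise.

For a path $g$, let $P(g)$ be the control $P(g)_t=p(\cdot,\cdot,g^t)$, and let $\pi^0=P(0)$. Then $U^{\pi^0}_{s,t}=M_{t-s}$, and \eqref{eq:macro} reads $n_t=n_sU^{P(n)}_{s,t}$. If $\|\pi_r-\pi'_r\|_\infty\le\gamma_r$, Duhamel's formula gives
\begin{equation}\label{eq:duhamel}
\|\mu U^\pi_{s,t}-\mu'U^{\pi'}_{s,t}\|\le e^{b(t-s)}\Big(\|\mu-\mu'\|+b\|\mu\|\int_s^t\gamma_r\,dr\Big).
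\end{equation}
By Picard iteration and Gronwall's lemma, a history at time $s$ extends to a unique solution of \eqref{eq:macro} on $[s,\infty)$. On bounded intervals, this solution is a locally Lipschitz function of the history, for the distance $d$ computed with $\|\cdot\|$ in place of $|\cdot|_*$. By Assumption \ref{hyp}(c), solutions are weakly continuous in time. The same assumption, applied to each term of the Dyson series, shows that $U^{P(g)}_{s,t}$ preserves bounded continuous functions.

The next lemma bounds the number of rings on a typical ancestral line, whichever way the individuals are weighted.

\begin{lem}[Rings on an ancestral line]\label{lem:line}
Start the tree at time $s$. Let $w_v(r)\ge0$, $v\in\mathcal V_r$, be adapted weights which do not increase along ancestral lines. Let $c>0$, and suppose that $\E\sum_{v\in\mathcal V_r}w_v(r)\le\alpha e^{cr}$ for all $r\in[s,t]$. Then
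$$\E\sum_{v\in\mathcal V_t}w_v(t)\sum_{i\prec(v,t)}e^{ct_i}\le C_0\,\alpha e^{2ct},\qquad C_0=\sum_{j\ge1}(bj+1)e^{-c(j-1)} .$$
The same holds if the expectations are integrated over the initial trait against a finite measure.
\end{lem}

\begin{proof}
Put $r_j=\max(s,t-j)$, and let $J_j(v)$ be the number of rings $i\prec(v,t)$ with $t_i>r_j$. At a ring, one line becomes $1+\|\zeta_i\|$ lines, each with one more ring. Hence, given $\mathcal F_{r_j}$, the sum of $e^{J_j(v)}$ over the lines issued from one individual of $\mathcal V_{r_j}$ has mean at most $e^{b(t-r_j)}\le e^{bj}$. As the weights do not increase,
$$\E\sum_{v\in\mathcal V_t}w_v(t)e^{J_j(v)-bj}\le\E\sum_{v\in\mathcal V_{r_j}}w_v(r_j)\le\alpha e^{ct}.$$
Since $J\le bj+e^{J-bj}$, we get $\E\sum_vw_v(t)J_j(v)\le(bj+1)\alpha e^{ct}$. It remains to note that $\sum_{i\prec(v,t)}e^{ct_i}\le\sum_{j\ge1}e^{c(t-j+1)}J_j(v)$.
\end{proof}

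\section{Eternal solutions}\label{s:eternal}

\subsection{Change of control}
Fix $c>0$. For paths and controls on $(-\infty,0]$, put
$$\|g\|_c=\sup_{t\le0}e^{-ct}\|g_t\|,\qquad[\pi-\pi']=\sup_{t\le0}e^{-ct}\|\pi_t-\pi'_t\|_\infty .$$
With $\ell=L(1+1/c)$, we have $[P(g)-P(g')]\le\ell\|g-g'\|_c$. Let $C_1=2C_0/p_0$ and $\delta=1/(12C_1)$, so that $\delta\le p_0/2$. Let $\mathcal C$ be the set of controls $\pi$ such that $[\pi-\pi^0]\le\delta$ and $\|\pi_t-\pi^0_t\|_\infty=o(e^{ct})$ as $t\to-\infty$. This set is stable under switching from one control to another at a given time.

\begin{lem}[Stability, uniformly in the initial time]\label{lem:stab}
Let $\pi,\pi'\in\mathcal C$, let $s\le0$ and let $\mu$ be a finite positive measure. Set $m_t=\mu U^\pi_{s,t}$ and $m'_t=\mu U^{\pi'}_{s,t}$ on $[s,0]$. Then $\|m'\|_c\le2\|m\|_c$ and
$$\|m_t-m'_t\|\le3C_1\|m\|_c\,[\pi-\pi']\,e^{2ct},\qquad s\le t\le0 .$$
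\end{lem}

\begin{proof}
A line can pass to a child at $i$ only if $\zeta_i\ne0$. So all the factors $q^\pi_i$ and $q^{\pi'}_i$ in \eqref{eq:mto} are at least $p_0/2$. Using $|w-w'|\le(w+w')|\log w-\log w'|$, we obtain
$$|w^\pi_v(t)-w^{\pi'}_v(t)|\le\big(w^\pi_v(t)+w^{\pi'}_v(t)\big)\frac2{p_0}[\pi-\pi']\sum_{i\prec(v,t)}e^{ct_i}.$$
Lemma \ref{lem:line}, applied to both families of weights, gives
$$\|m_t-m'_t\|\le C_1(\|m\|_c+\|m'\|_c)[\pi-\pi']e^{2ct}.$$
Both norms are finite because $[s,0]$ is bounded, and $C_1[\pi-\pi']\le1/6$. Hence $\|m'\|_c\le2\|m\|_c$, and the lemma follows.
\end{proof}

A \emph{$\pi$-solution} is a path $m$ of positive measures on $(-\infty,0]$ such that $\|m\|_c<\infty$ and $m_t=m_sU^\pi_{s,t}$ for all $s\le t\le0$.

\begin{lem}[Wave operators]\label{lem:wave}
Let $\pi,\pi',\pi''\in\mathcal C$ and let $m$ be a $\pi$-solution. Let $m^{(s)}$ be the path equal to $m$ up to time $s$ and to $m_sU^{\pi'}_{s,\cdot}$ afterwards. As $s\to-\infty$, it converges for $\|\cdot\|_c$ to a $\pi'$-solution $\Omega^{\pi,\pi'}m$. Moreover,
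\begin{equation}\label{eq:wave}
\|(\Omega^{\pi,\pi'}m)_t-m_t\|\le3C_1\|m\|_c[\pi-\pi']e^{2ct},
\end{equation}
and $\Omega^{\pi',\pi''}\Omega^{\pi,\pi'}m=\Omega^{\pi,\pi''}m$. In particular, $\Omega^{\pi',\pi}$ is the inverse of $\Omega^{\pi,\pi'}$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:stab}, $\|m^{(s)}\|_c\le2\|m\|_c$, and \eqref{eq:wave} holds with $m^{(s)}$ in place of $\Omega^{\pi,\pi'}m$. For $s'<s$, the paths $m^{(s)}$ and $m^{(s')}$ agree up to time $s'$. They then evolve under controls which differ only on $(s',s]$. Hence
$$\|m^{(s)}-m^{(s')}\|_c\le6C_1\|m\|_c\sup_{t\le s}e^{-ct}\|\pi_t-\pi'_t\|_\infty\xrightarrow[s\to-\infty]{}0 .$$
So the limit exists and satisfies \eqref{eq:wave}. It is a $\pi'$-solution because each $U^{\pi'}_{r,t}$ is bounded.

For the chain rule, take $s<r$ and consider two paths which equal $m$ up to time $s$. The first then follows $\pi'$ up to time $r$ and $\pi''$ afterwards. The second follows $\pi''$ from time $s$ on. By Lemma \ref{lem:stab}, their distance is at most $6C_1\|m\|_c\sup_{t\le r}e^{-ct}\|\pi'_t-\pi''_t\|_\infty$. Let $s\to-\infty$. At a time $t\ge r$, the first tends to $(\Omega^{\pi,\pi'}m)_rU^{\pi''}_{r,t}$ and the second to $(\Omega^{\pi,\pi''}m)_t$. Letting $r\to-\infty$ gives the identity. Finally, $\Omega^{\pi,\pi}m=m$.
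\end{proof}

\subsection{Proof of Theorem \ref{th:eternal}}
Let $\|u_t\|=O(e^{c_0t})$ and take $c\in(0,c_0)$. Both equations and \eqref{eq:scatter} are invariant under time shifts, so we may assume that $\|u\|_c\le\delta/(2\ell)$. Let $\mathcal B$ be the complete metric space of measurable paths $g$ of positive measures such that $\|g\|_c\le\delta/\ell$ and $\|g_t\|=o(e^{ct})$. Note that $P(g)\in\mathcal C$ for $g\in\mathcal B$. Define
$$(\Gamma^sg)_t=\1_{\{t\ge s\}}\,u_sU^{P(g)}_{s,t},\qquad\Gamma g=\Omega^{\pi^0,P(g)}u .$$
By Lemma \ref{lem:stab}, $\|\Gamma^sg\|_c\le2\|u\|_c\le\delta/\ell$ and
$$\|\Gamma^sg-\Gamma^sg'\|_c\le6C_1\|u\|_c\,\ell\,\|g-g'\|_c\le\tfrac14\|g-g'\|_c .$$
By Lemma \ref{lem:wave} and because $\|u_t\|=o(e^{ct})$, we have $\Gamma^sg\to\Gamma g$ as $s\to-\infty$. So $\Gamma$ and all the $\Gamma^s$ are $\frac14$-contractions of $\mathcal B$.

Let $n$ be the fixed point of $\Gamma$. It is a $P(n)$-solution, so it solves \eqref{eq:macro} on $(-\infty,0]$, and it extends uniquely to $\R$. By the chain rule, $\Omega^{P(n),\pi^0}n=u$. This is \eqref{eq:scatter} for $t\le0$, and the case $t>0$ follows on applying $M_t$. The bound on $\|n_t-u_t\|$ is \eqref{eq:wave}.

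The fixed point $n^{(s)}$ of $\Gamma^s$ is $t\mapsto\Phi_{t-s}(u_s)$. It satisfies
$$\|n^{(s)}-n\|_c\le\tfrac43\|\Gamma^sn-\Gamma n\|_c\xrightarrow[s\to-\infty]{}0 .$$
The convergence extends to positive times by the continuous dependence on the history.

For uniqueness, let $n'$ be another eternal solution satisfying \eqref{eq:scatter}. After decreasing $c$ and shifting time again, both $n$ and $n'$ belong to $\mathcal B$. Condition \eqref{eq:scatter} says that $\Omega^{P(n'),\pi^0}n'=u$, that is $n'=\Gamma n'$, and likewise $n=\Gamma n$. So $n=n'$ on $(-\infty,0]$, and then on $\R$. Uniqueness implies that $\Omega$ commutes with time shifts.

The map $\Omega$ is injective by \eqref{eq:scatter}. Finally, any eternal solution $n$ of \eqref{eq:macro} belongs to $\mathcal B$ for small $c$, after a shift. Then $\Omega^{P(n),\pi^0}n$ extends to an eternal solution $u$ of the linear equation, and $n=\Omega(u)$. \qed

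\section{Macroscopic approximation}\label{s:macro}

\subsection{Bounded time intervals}
The first lemma is a classical type of result; see \cite{FM,C}. We include a proof because our setting is slightly different. It also applies to the free process, with $\mu M_t$ in place of $\Phi_t(\mu)$.

\begin{lem}[Law of large numbers]\label{lem:lln}
Start $X^K$ at time $0$, with an empty past, from a finite configuration $\mu^K$. Suppose that $\mu^K$ converges weakly in probability to a possibly random finite measure $\mu$. Then $\sup_{0\le t\le T}|X^K_t-\Phi_t(\mu)|_*\to0$ in probability.
\end{lem}

\begin{proof}
Suppose first that $\mu^K$ and $\mu$ are deterministic. Put $n_t=\Phi_t(\mu)$, and let $Y$ be the selection with control $P(n)$. For bounded continuous $f$, the variable $KY_t(f)$ is a sum of $O(K)$ independent terms, all stochastically dominated by one integrable variable. Hence $Y_t(f)-\mu^K(U^{P(n)}_{0,t}f)\to0$ in probability. As $U^{P(n)}_{0,t}f$ is bounded and continuous, $|Y_t-n_t|_*\to0$ in probability for each $t$.

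We now make this uniform in $t$. Fix a grid of step $\Delta$ and a point $s$ of it. We have $\sup_{s\le t\le s+\Delta}|Y_t-Y_s|_*\le K^{-1}\sum_v\chi_v$, where the sum is over the individuals selected at time $s$. Here $\chi_v$ is the sum of three terms relative to $(s,s+\Delta]$: the maximal displacement of $v$, truncated at $2$ as in the definition of $\omega$; the number of its rings; and the number of its new descendants in the tree. Given $\mathcal F_s$, the $\chi_v$ are independent and stochastically dominated by one integrable variable. So
$$\sup_{s\le t\le s+\Delta}|Y_t-Y_s|_*\le Y_s(\omega_\Delta)+\big(\Lambda\Delta+e^{b\Delta}-1\big)\|Y_s\|+o(1)\quad\text{in probability}.$$
The family $(n_t)_{0\le t\le T}$ is weakly compact. Given $\gamma>0$, there is thus a compact set $H$ such that each $n_t$ gives mass at most $\gamma$ to the complement of the interior of $H$. By the portmanteau theorem, $Y_s(\omega_\Delta)\le\|Y_s\|\sup_H\omega_\Delta+2\gamma+o(1)$. Let $K\to\infty$, then $\Delta\to0$, then $\gamma\to0$. Since $n$ is continuous, we obtain $\sup_{t\le T}|Y_t-n_t|_*\to0$ in probability.

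Let $\sigma$ be the first time at which $|Y_t-n_t|_*>\gamma$, with $\gamma\le1$. Up to $\sigma\wedge T$, the thresholds of $Y$ and $X^K$ differ by at most $L(1+T)(D^*_{t-}+\gamma)$. Lemma \ref{lem:short} gives $\E D^*_{T\wedge\sigma}\le C\gamma$, with $C$ independent of $K$ and $\gamma$. This proves the lemma for deterministic data, along any sequence of values of $K$.

It follows that $\mu\mapsto(\Phi_t(\mu))_{0\le t\le T}$ is continuous. Indeed, if $\mu_j\to\mu$, choose $K_j\ge j$ and a configuration within $1/j$ of $\mu_j$, such that the process started from it stays within $1/j$ of $\Phi(\mu_j)$ with probability at least $2/3$. These configurations converge to $\mu$, so the same processes converge to $\Phi(\mu)$.

In the random case, pass to a subsequence along which $\mu^K\to\mu$ almost surely. Conditioning on $\mu^K$, the deterministic case and the continuity of $\Phi$ show that $X^K$ is close to $\Phi(\mu^K)$ in probability. The latter converges to $\Phi(\mu)$.
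\end{proof}

\subsection{The growth phase}
The following lemma is the stochastic counterpart of Lemma \ref{lem:stab}. Its bound depends neither on the initial time nor on the precision $\eta$.

\begin{lem}[Comparison over the whole growth phase]\label{lem:long}
Let $Y,Y'$ be two selections started at a time $s_0<0$. Let $c,A>0$ and $0<\eta\le\varepsilon$. Let $\theta$ be the first time at which $D_t>\eta e^{ct}$, and let $\sigma\in[s_0,0]$ be a stopping time. Suppose that
\begin{itemize}
\item $\|Y_t\|\le\varepsilon e^{ct}$ for $t<\sigma$;
\item at the rings $i$ with $t_i\le\sigma\wedge\theta$ and $\zeta_i\ne0$, both selections use thresholds at least $p_0/2$;
\item at the rings $i$ of common individuals with $t_i\le\sigma\wedge\theta$, the two thresholds differ by at most $A\eta e^{ct_i}$.
\end{itemize}
Then $\p(\theta\le\sigma)\le C_2A\varepsilon$, where $C_2$ depends only on $c$, $b$ and $p_0$.
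\end{lem}

\begin{proof}
Fix $t\in[s_0,0]$. Let $\mathcal G$ be generated by the unmarked tree, the auxiliary noise and the decisions of $Y$ up to time $t$. The thresholds $p_i$ used by $Y$ up to time $t$ are $\mathcal G$-measurable. Given the unmarked tree and the noise, a sequence of decisions occurs exactly when each tested mark falls in a prescribed interval. Therefore, given $\mathcal G$, the mark of an accepted ring is uniform on $[0,p_i]$, and the mark of a rejected ring is uniform on $(p_i,1]$.

For $r\le t$, let $H_r$ be the event that, up to time $r$, the mass of $Y$ has stayed below the curve $2\varepsilon e^{c\,\cdot}$ and all its thresholds with $\zeta_i\ne0$ have been at least $p_0/2$. Put
$$w_v(r)=K^{-1}\1_{H_r}\1_{\{v\text{ belongs to }Y\text{ at time }r\}}.$$
These weights are $\mathcal G$-measurable, and they satisfy the assumptions of Lemma \ref{lem:line} with $\alpha=2\varepsilon$.

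On $\{t<\sigma\wedge\theta\}$, the event $H_t$ holds. Consider then an individual $v$ which belongs to $Y$ but not to $Y'$ at time $t$. Its ancestral line left $Y'$ at some ring $i\prec(v,t)$ of a common individual. The two decisions at this ring were different, so
\begin{equation}\label{eq:critical}
|z_i-p_i|\le A\eta e^{ct_i}.
\end{equation}
Every ring on the line of $v$ was either rejected by $Y$, or accepted with $\zeta_i\ne0$. In both cases, on $H_t$, the conditional law of $z_i$ is uniform on an interval of length at least $p_0/2$ with endpoint $p_i$. So \eqref{eq:critical} has conditional probability at most $2A\eta e^{ct_i}/p_0$ given $\mathcal G$. The mean mass of the individuals of $Y$ outside $Y'$, on $\{t<\sigma\wedge\theta\}$, is thus at most
$$\frac{2A\eta}{p_0}\,\E\sum_{v\in\mathcal V_t}w_v(t)\sum_{i\prec(v,t)}e^{ct_i}\le\frac{4C_0}{p_0}A\varepsilon\eta\,e^{2ct}.$$
Before $\sigma\wedge\theta$ we also have $\|Y'_r\|\le\|Y_r\|+D_r\le2\varepsilon e^{cr}$. So the same argument applies with the roles exchanged, conditioning now on the decisions of $Y'$. Hence
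$$\E[D_t;\ t<\sigma\wedge\theta]\le\frac{8C_0}{p_0}A\varepsilon\eta\,e^{2ct}.$$

Apply Lemma \ref{lem:short} on $[t,t+1]$, with $\alpha=\varepsilon e^{c(t+1)}$, $\beta=0$ and $\gamma=A\eta e^{c(t+1)}$. We get
$$\E\Big[\sup_{t\le r\le(t+1)\wedge\sigma\wedge\theta}D_r;\ t<\sigma\wedge\theta\Big]\le e^b\Big(\frac{8C_0}{p_0}+be^{2c}\Big)A\varepsilon\eta\,e^{2ct}.$$
If $t<\theta\le(t+1)\wedge\sigma$, this supremum exceeds $\eta e^{ct}$. Since $D_{s_0}=0$, we have $\theta>s_0$. Markov's inequality and a summation over the negative times $t=s_0,s_0+1,\dots$ complete the proof.
\end{proof}

\subsection{Proof of Theorem \ref{th:equiv}}\label{s:proof}
We prove slightly more, for use in Section \ref{s:resident}. We allow $X^K$ to be any selection whose thresholds are within $e_K$ of $p(x_i,\zeta_i,h)$, where $h$ is its own history. Here $e_K$ is deterministic, and $e_K\le e^{-c't_K}$ for some $c'>0$ and all large $K$.

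We place the origin of time at $t_K$, so that the processes start at time $-t_K$. We write $X$ for $X^K$ and $\bar Z$ for $Z/K$. Suppose first that $\bar Z$ emerges, with limit $u$. By Lemma \ref{lem:lln}, $u_t=u_{-k}M_{t+k}$ almost surely for each integer $k$ and each $t\ge-k$. This formula defines a version of $u$ which solves the linear equation. The tightness condition gives $\sup_{k\geq0}e^{ck}\|u_{-k}\|<\infty$ almost surely for some $c>0$, so $u$ is an eternal solution.

Choose $c>0$ such that $\sup_{t\le0}e^{-2ct}\|\bar Z_t\|$ is tight and $e_K\le e^{-2ct_K}$ for large $K$. Let $\ell=L(1+1/c)$, and fix $\varepsilon>0$ with $(3\ell+1)\varepsilon\le p_0/2$. Let $\sigma_Z$ be the first time at which $\|\bar Z_t\|>\varepsilon e^{2ct}$. We move the origin of time backwards by a constant depending on $\varepsilon$, so that $\p(\sigma_Z\le0)\le\varepsilon$. This only translates $u$ and $\Omega(u)$. For each $\eta>0$ and all large $K$, we have $e_K\le\eta e^{ct}$ for every $t\ge-t_K$. Below, $C$ denotes constants independent of $\varepsilon$, $T$ and $K$, and $K$ is large.

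\smallskip
\emph{Step 1: a bound on the mass.} Apply Lemma \ref{lem:long} to $Y=\bar Z$ and $Y'=X$, with $\eta=\varepsilon$ and $\sigma=\sigma_Z\wedge0$. Before $\sigma\wedge\theta$ we have $\|X_t\|\le2\varepsilon e^{ct}$. So the thresholds of $X$ are within $(2\ell+1)\varepsilon e^{ct}$ of the free ones, and the lemma applies with $A=2\ell+1$. If $\sigma_X$ is the first time at which $\|X_t\|>2\varepsilon e^{ct}$, we obtain
\begin{equation}\label{eq:envelope}
\p(\sigma_X\wedge\sigma_Z\le0)\le C\varepsilon .
\end{equation}
On a bounded interval of length $\tau$, the mean of the maximal mass is at most $e^{b\tau}$ times the initial mass. Hence \eqref{eq:envelope} gives the tightness condition for $X$.

\smallskip
\emph{Step 2: switching the interaction on at time $-T$.} Let $X^{[T]}$ be the selection with thresholds $p(x_i,\zeta_i,h)$, where $h$ is the history of $\widetilde X_t=X^{[T]}_t\1_{\{t\ge-T\}}$. It equals $\bar Z$ up to time $-T$. Afterwards it is the interacting process started from $\bar Z_{-T}$ with an empty past.

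We apply Lemma \ref{lem:long} to $Y=X$ and $Y'=X^{[T]}$, with $2\varepsilon$ in place of $\varepsilon$, with $\eta=\varepsilon e^{-cT}$ and with $\sigma=\sigma_X\wedge\sigma_Z\wedge0$. For $t<\sigma\wedge\theta$,
$$\|X_t-\widetilde X_t\|\le D_t+\|\bar Z_t\|\1_{\{t<-T\}}\le2\eta e^{ct},\qquad\|\widetilde X_t\|\le3\varepsilon e^{ct}.$$
So the two thresholds differ by at most $(2\ell+1)\eta e^{ct}$, and each is within $(3\ell+1)\varepsilon$ of the free one. By the lemma and \eqref{eq:envelope}, there is an event $G\in\mathcal F_0$ with $\p(G)\ge1-C\varepsilon$ on which, for all $t\le0$,
$$D_t\le\eta e^{ct},\qquad\|X_t-\widetilde X_t\|\le2\eta e^{ct},\qquad\|X_t\|\le2\varepsilon e^{ct}.$$

\smallskip
\emph{Step 3: positive times.} Fix $T'>0$. By Markov's inequality, the probability that $G$ holds and $\|X\|$ exceeds $2e^{bT'}$ on $[0,T']$ is at most $\varepsilon$. On $G$, the two thresholds at a time $t\in(0,T']$ differ by at most $L(1+T')D^*_{t-}+2L\eta/c+e_K$. We apply Lemma \ref{lem:short} from time $0$, stopping when $\|X\|$ exceeds $2e^{bT'}$. Since $\eta\to0$ as $T\to\infty$, we find, for every $\gamma>0$,
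\begin{equation}\label{eq:switch}
\limsup_{T\to\infty}\limsup_{K\to\infty}\p\Big(\sup_{t\le T'}\|X_t-X^{[T]}_t\|>\gamma\Big)\le C\varepsilon .
\end{equation}

\smallskip
\emph{Step 4: identification of the limit.} By Lemma \ref{lem:lln}, $X^{[T]}_t$ converges in probability to $\Phi_{t+T}(u_{-T})$, uniformly on $[-T,T']$. By Theorem \ref{th:eternal}, $\Phi_{t+T}(u_{-T})\to\Omega(u)_t$ as $T\to\infty$, almost surely and locally uniformly in $t$. For very negative $t$, the mass $\|\Omega(u)_t\|$ is small, and so is $\|X_t\|$ by \eqref{eq:envelope}. Together with \eqref{eq:switch}, this gives
$$\limsup_{K\to\infty}\p\Big(\sup_{t\le T'}|X_t-\Omega(u)_t|_*>2\gamma\Big)\le C\varepsilon .$$
As $T'$ is arbitrary, the same bound holds with the original origin of time. Letting $\varepsilon\to0$ proves the direct implication and the announced convergence.

\smallskip
\emph{Step 5: the converse.} Suppose that $X$ emerges, with limit $y$. Choose $c$ and the origin as above, now so that $\|X_t\|\le\varepsilon e^{2ct}$ for all $t\le0$ with probability at least $1-\varepsilon$. Step 1, with $Y=X$ and $Y'=\bar Z$, gives $\|\bar Z_t\|\le2\varepsilon e^{ct}$ for all $t\le0$ with probability at least $1-C\varepsilon$. This yields the tightness condition for $\bar Z$.

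Let $Z^{[T]}$ be the selection which equals $X$ up to time $-T$ and uses the free thresholds afterwards. As long as $\|X_t\|\le\varepsilon e^{2ct}$, its thresholds are within $(\ell+1)\eta e^{ct}$ of the free ones, where $\eta=\varepsilon e^{-cT}$. Steps 2 and 3 therefore apply to the pair $(\bar Z,Z^{[T]})$. Returning to the original origin and letting $\varepsilon\to0$, we get, for all $t$ and $\gamma>0$,
$$\lim_{T\to\infty}\limsup_{K\to\infty}\p\big(\|\bar Z_t-Z^{[T]}_t\|>\gamma\big)=0 .$$
By Lemma \ref{lem:lln}, $Z^{[T]}_t\to y_{-T}M_{t+T}$ in probability. The total variation is weakly lower semicontinuous, so the family $(y_{-T}M_{t+T})_T$ is Cauchy in probability for $\|\cdot\|$. It therefore has a limit, and $\bar Z_t$ converges weakly in probability to this limit. Thus $\bar Z$ emerges. \qed

\subsection{Proof of Theorem \ref{th:main}}
We have $t_K\to\infty$, and $Z_{t_K+t}/K\to We^{\lambda t}\nu$ in probability for every $t$. The function $a\circ\log$ is regularly varying with index $\lambda$. By Potter's bounds \cite[Theorem 1.5.6]{BGT}, there is a constant $C$ such that
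$$a_{t-s}\le Ce^{-\lambda s/2}a_t,\qquad0\le s\le t .$$
If the convergence is almost sure, then $\sup_t\|Z_t\|/a_t<\infty$ almost surely, and the tightness condition holds with $c=\lambda/2$. If instead $\sup_t\E\|Z_t\|/a_t<\infty$, then
$$\E\sup_{j\le s\le j+1}\|Z_{t_K-s}\|\le C'Ke^{-\lambda j/2},\qquad j\ge0 .$$
Summing over $j$ gives the tightness condition with $c=\lambda/4$.

So $Z/K$ emerges along $u_t=We^{\lambda t}\nu$. As $\p(W>0)>0$, the path $t\mapsto e^{\lambda t}\nu$ is an eternal solution of the linear equation. Let $n$ be its image under $\Omega$. By Theorem \ref{th:eternal}, $n$ is given by the announced limit. Since $\Omega$ commutes with time shifts and $\Omega(0)=0$, we have $\Omega(u)_t=n_{t+\lambda^{-1}\log W}$. Theorem \ref{th:equiv} concludes the proof. \qed

\begin{coro}[Time needed to reach a given density]\label{cor:hit}
Under the hypotheses of Theorem \ref{th:main}, set
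$$\tau(y)=\inf\{t:\|n_t\|\ge y\},\qquad T_K(y)=\inf\{t:\|X^K_t\|\ge y\}.$$
If $y\in(0,\sup_t\|n_t\|)$ is a continuity point of $\tau$, then on $\{W>0\}$,
$$T_K(y)-t_K\xrightarrow[K\to\infty]{}\tau(y)-\lambda^{-1}\log W\quad\text{in probability}.$$
\end{coro}

\begin{proof}
The mass converges uniformly. So for small $\gamma>0$, with probability tending to one on $\{W>0\}$, the variable $T_K(y)-t_K+\lambda^{-1}\log W$ lies between $\tau(y-\gamma)$ and $\tau(y+\gamma)$.
\end{proof}

\begin{Rq}[Logistic competition]\label{rq:logistic}
Suppose that $\kappa(\cdot,0)$ is bounded but $\kappa$ is not, as for $\kappa(x,h)=\int U(x,y)h_0(dy)$ in \cite{FM}. Then Theorem \ref{th:main} still holds, with convergence in distribution. To see this, replace $\kappa$ by $\kappa\wedge A$, with $A$ large. This changes neither the process nor the equation as long as $\sup\kappa(\cdot,0)+L\,d(h,0)\le A$. By uniqueness in Theorem \ref{th:eternal}, the truncated solutions $n$ agree on a half-line $(-\infty,t_0]$ which does not depend on $A$. Their later growth is bounded independently of $A$, since deaths only reduce the mass. Hence, for large $A$, the truncation is inactive up to time $t_K+T$ with probability close to one.
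\end{Rq}

\section{Main example: cell division with competition}\label{s:mitosis}

We add interactions to the size-structured model of \cite[Section 5.1]{C}. Cells grow at unit speed and divide into two equal parts:
$$E=[0,\infty),\qquad S_tf(x)=f(x+t),\qquad R(x,\cdot)=r(x)\,\delta_{2\delta_{x/2}} .$$
We assume that $r$ is continuous, bounded below by a positive constant, and equal to its maximum for large $x$. The functions $\rho(x,\mu)$ and $\kappa(x,\mu)$ depend only on the present state $\mu$. They are bounded, continuous in $x$ and uniformly Lipschitz in $\mu$, with $\rho(x,0)=1$ and $\kappa(x,0)=0$. No monotonicity is required. Equation \eqref{eq:macro} is the weak form of
$$\partial_tn(t,x)+\partial_xn(t,x)+\big(\rho(x,n_t)r(x)+\kappa(x,n_t)\big)n(t,x)=4\rho(2x,n_t)r(2x)n(t,2x),$$
with $n(t,0)=0$.

For the free process, \cite[Theorem 1.1 and Section 5.1]{C} provides $\lambda>0$, a probability measure $\nu$, and a function $V$ of polynomial growth with $\inf V>0$ and $M_tV=e^{\lambda t}V$. It also shows that $e^{-\lambda t}Z_t\to W\nu$ weakly in probability, where $W$ is a positive multiple of the limit of the martingale $e^{-\lambda t}Z_t(V)$.

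\begin{coro}[Growth of a colony]
The conclusions of Theorem \ref{th:main} and Corollary \ref{cor:hit} hold for this model, with $t_K=\lambda^{-1}\log K$.
\end{coro}

\begin{proof}
Since $\inf V>0$, we have $\E\|Z_t\|\le Ce^{\lambda t}$. Sizes grow at most linearly, so the bracket of the martingale has mean at most $C\int_0^\infty(1+t)^ke^{-\lambda t}dt$ for some $k$. The martingale is thus bounded in $L^2$, and $\p(W>0)>0$. Theorem \ref{th:main} applies with $a_t=e^{\lambda t}$.
\end{proof}

Nothing is assumed about the equilibria of the nonlinear equation or their stability. Whatever it does at high density, all colonies with $W>0$ follow the same curve and differ only by a delay. When $r$ is constant, $\|Z\|$ is a Yule process, so $\lambda=r$ and $W$ is a standard exponential variable. The delay is then a Gumbel variable divided by $r$, for every choice of $\rho$ and $\kappa$.

\section{Other examples}\label{s:other}

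\subsection{Branching Brownian motion with absorption}\label{s:bbm}
Let $\xi$ be a Brownian motion with drift $-1$ on $E=(0,\infty)$, killed at $0$. In the free process, particles split in two at rate $\beta>1/2$, and $\kappa(\cdot,0)=0$. The interaction is arbitrary within Assumption \ref{hyp}.

Put $\lambda=\beta-1/2$ and $\nu(dx)=xe^{-x}dx$. Then $\E\|Z_t\|$ is equivalent to a positive constant times $t^{-3/2}e^{\lambda t}$. Louidor and Saglietti \cite{LS} proved that, for every Borel set $H$, the ratio $Z_t(H)/\E\|Z_t\|$ converges almost surely and in $L^1$ to $\nu(H)$ times a random variable which does not depend on $H$. Theorem \ref{th:main} applies with $a_t=(1+t)^{-3/2}e^{\lambda t}$.

\begin{coro}[Logarithmic correction]
The conclusions of Theorem \ref{th:main} and Corollary \ref{cor:hit} hold for this model, with
$$t_K=\frac1\lambda\log K+\frac3{2\lambda}\log\frac{\log K}\lambda .$$
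\end{coro}

Here there is no spectral gap, and $\sup_xM_t\1(x)=e^{\beta t}$, where $\beta/\lambda$ can be arbitrarily large. For $0<\vartheta<1/2$, the measure $\nu_\vartheta(dx)=e^{-x}\sinh(x\sqrt{1-2\vartheta})\,dx$ is finite and satisfies $\nu_\vartheta M_t=e^{(\beta-\vartheta)t}\n_\vartheta$, with $\n_\vartheta=\nu_\vartheta$ \cite{MS}. By Theorem \ref{th:eternal}, the images under $\Omega$ of the paths
$$t\mapsto e^{\lambda t}\nu+A\,e^{(\beta-\vartheta)t}\nu_\vartheta,\qquad A\ge0,$$
are distinct eternal solutions of \eqref{eq:macro}. They are all equal to $e^{\lambda t}\nu+o(e^{\lambda t})$ as $t\to-\infty$. The population issued from one ancestor selects $A=0$.

\subsection{Invasion of a resident population}\label{s:resident}
Let $X^K$ be the progeny of a structured mutant, living among $Ky^K_t$ identical residents. Each resident gives birth at rate $\beta$ and dies at rate $\beta'+\alpha y^K_t+X^K_t(\varphi)$. Here $\beta>\beta'\ge0$, $\alpha>0$, and $\varphi\ge0$ is bounded and Lipschitz. The residents start from $\lfloor Ky^*\rfloor$ individuals, where $y^*=(\beta-\beta')/\alpha$. The rates $\rho,\kappa$ of the mutants are bounded and uniformly Lipschitz functions of $(y^K_t,X^K_t)$. They are continuous in the trait as in Assumption \ref{hyp}(c), and $\rho=1$ at $(y^*,0)$.

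For a path $g$ vanishing near $-\infty$, let $y[g]=y^*e^{z[g]}$, where $z[g]$ starts from $0$ and solves
$$z'_t=\alpha y^*(1-e^{z_t})-g_t(\varphi).$$
The right-hand side decreases with $z_t$. Therefore
$$|z[g]_t-z[g']_t|\le\int_{-\infty}^t|g_r(\varphi)-g'_r(\varphi)|\,dr,\qquad-\int_{-\infty}^tg_r(\varphi)\,dr\le z[g]_t\le0 .$$
So $y[g]_t$ extends to a Lipschitz function of the history $g^t$. Substituting it for $y^K_t$ gives a model which satisfies Assumption \ref{hyp}. Its free process is the mutant population with the residents frozen at $y^*$.

\begin{coro}[Trajectory of an invasion]
Suppose that this free process satisfies the hypotheses of Theorem \ref{th:main}. Then $(X^K_{t_K+t},y^K_{t_K+t})$ converges in probability, uniformly in $t\in[-t_K,T]$, to the value of $(n,y[n])$ at time $t+\lambda^{-1}\log W$. On $\{W=0\}$, this value is $(0,y^*)$.
\end{coro}

\begin{proof}
The Poisson measures driving the residents form the auxiliary noise. We first modify the model: the mutants use, in place of $y^K_t$, the nearest number which is within $K^{-1/4}$ of $y[X^K]_t$. Since $t_K\sim\lambda^{-1}\log K$, the version of Theorem \ref{th:equiv} proved in Section \ref{s:proof} applies with $e_K=O(K^{-1/4})$. It gives the convergence of the modified process $X^K$. It also shows that the supremum and the integral of $\|X^K\|$ over $[0,t_K+T]$ are tight, and that $y[X^K]$ converges to the announced limit.

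It remains to prove that the modification is inactive with high probability. Stop the system when $y^K$ leaves a fixed compact interval $I\subset(0,\infty)$, or when $\|X^K\|$ exceeds a fixed level. Until then, $z^K=\log(y^K/y^*)$ satisfies
$$z^K_t=\int_0^t\big(\alpha y^*(1-e^{z^K_r})-X^K_r(\varphi)\big)dr+N_t,$$
where $N$ is the sum of a martingale with bracket $O(t/K)$ and a term $O((1+t)/K)$. By Doob's inequality, $N^*=\sup_{t\le t_K+T}|N_t|$ is at most $K^{-1/3}$ with probability tending to one. The absolutely continuous function $z^K-z[X^K]-N$ starts from $0$. It is non-increasing when it exceeds $N^*$, and non-decreasing when it is below $-N^*$. Hence $|z^K-z[X^K]|\le2N^*$.

By the tightness above, we can choose the level and $I$ so that, with probability close to one, the level is not reached and $y[X^K]$ stays in a fixed compact subset of the interior of $I$. The system is then not stopped, and $|y^K-y[X^K]|=O(K^{-1/3})$ up to time $t_K+T$.
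\end{proof}

\subsection{Births created by the density}\label{s:counter}
We finally show the role of the condition $\rho(x,\zeta,0)=1$. Take two types and no motion. Type $1$ splits in two at rate $1$, and type $2$ splits in two at rate $2$. In addition, each individual of type $1$ produces a child of type $2$ at rate $\min(1,x)$, where $x$ is the present density of type $1$. All rates are bounded and Lipschitz, but the last kind of birth is absent at zero density.

From an ancestor of type $1$, the free process is a Yule process, and it satisfies the hypotheses of Theorem \ref{th:main} with $a_t=e^t$. The macroscopic equation is
$$x'=x,\qquad y'=2y+x\min(1,x).$$
An eternal solution with $x_t=x_0e^t$ and $x_0>0$ would satisfy
$$y_0\ge\int_{-\infty}^0e^{-2s}x_s\min(1,x_s)\,ds=\infty .$$
So there is no such solution, although the density of type $1$ at time $\log K+t$ converges to $We^t$. The conclusions of all three theorems fail for this model.

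\end{document}
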